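\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{convention}{Comparison with the original statement}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\mx}{\operatorname{max}}

\title{A short proof of the Friedberg--Zhang Tokuyama formula in type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedberg and Zhang expressed the product of a deformed Weyl denominator and an irreducible character of $\mathrm{Spin}_{2r+1}(\mathbb C)$ as a weighted sum over symplectic Gelfand--Tsetlin patterns satisfying a parity condition. Their proof uses Eisenstein series, the Casselman--Shalika formula and a long analysis of exponential sums. We give a short elementary proof. Two rows of the pattern are summed inside Weyl's determinant, and the $r$ resulting determinants telescope. The only outside input is the Weyl character formula. The same proof allows $r$ independent deformation parameters.
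\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous work}
Tokuyama \cite{Tok} wrote a Schur polynomial times a deformed Weyl denominator as a sum over strict Gelfand--Tsetlin patterns, and Hamel and King \cite{HK} found the symplectic analogue. Both formulas also have proofs by the Yang--Baxter equation \cite{BBF,Iv}.

The type B formula is due to Friedberg and Zhang \cite[Theorem 1]{FZ}, and theirs is the only proof of it that I know of. They compute Whittaker coefficients of a symplectic Eisenstein series recursively and identify them with characters by the Casselman--Shalika formula. They then evaluate the resulting exponential sums and match them with sums attached to the double cover of $\mathrm{SO}_{2r+1}$. The matching is proved first in a ``totally resonant'' case, and then in general using results of \cite{FZ2}. They remark that a proof by branching is possible, but that the details, as they carried them out, are considerably longer.

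Gray's lattice model \cite{Gray} concerns covers of $\mathrm{SO}_{2r+1}$ of odd degree, so it does not include this case. The related identities in \cite{ACE,BS,HK2,Zh} involve different sums.

\subsection*{What is new}
We prove the Friedberg--Zhang formula for every rank and every dominant weight, using only the Weyl character formula and multilinearity of the determinant. The proof has three steps:
\begin{enumerate}
\item the parity condition splits the sum over two consecutive rows into $r$ parts (Section \ref{sec:parity});
\item four geometric sums in one variable are evaluated (Section \ref{sec:sums});
\item these sums turn each part into a single determinant, and the $r$ determinants telescope (Section \ref{sec:proof}).
\end{enumerate}
No result of \cite{FZ} or \cite{FZ2} is used, nor is Tokuyama's formula or any of its analogues. At no extra cost, the parameter $t$ is replaced by independent parameters $t_1,\dots,t_r$.

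Summing over an interlacing row inside a determinant is the classical way to deduce branching rules from Weyl's formula. Weighted versions of this idea for strict patterns of type A appear in work on monotone triangles; see \cite[\S4]{EKLP}, \cite{Fi} and \cite{AF}. The new point here is the telescoping, which absorbs the parity condition and the signs.

\section{The theorem}

Write $|a|$ for the sum of the entries of a row $a$. A \emph{slice} of rank $r\ge1$ is a triple $\sigma=(a,b,c)$ of strictly decreasing rows of integers
\[
a=(a_1,\dots,a_r),\qquad b=(b_1,\dots,b_r),\qquad c=(c_2,\dots,c_r),
\]
such that the entries of $a$ and $c$ are positive and
\[
a_k\ge b_k\ge a_{k+1}\quad(1\le k\le r),\qquad b_{k-1}\ge c_k\ge b_k\quad(2\le k\le r).
\]
Here and below $a_{r+1}=c_{r+1}=0$.

The entry $b_k$ is \emph{maximal} if $b_k=a_k$ and \emph{minimal} if $b_k=a_{k+1}$. The entry $c_k$ is \emph{maximal} if $c_k=b_k$ and \emph{minimal} if $c_k=b_{k-1}$. All other entries of $b$ and $c$ are \emph{generic}. For $1\le k\le r$ put
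\begin{equation}\label{eq:charge}
p_k=\sum_{m=1}^{k-1}(b_m-c_{m+1}),\qquad q_k=p_k+\sum_{m=k+1}^{r}(a_m+c_m).
\end{equation}
The \emph{charge} of $c_k$ is $p_k$, and the charge of $b_k$ is $q_k$. The slice is \emph{admissible} if every generic entry has even charge.

Let $\gen(\sigma)$, $\mx(\sigma)$ and $\mx_1(\sigma)$ count the generic entries, the maximal entries, and the maximal entries of odd charge. When $\mx_1(\sigma)$ is even, put
\[
G_t(\sigma)=(-1)^{\mx_1(\sigma)/2}\,t^{\mx(\sigma)-\mx_1(\sigma)/2}\,(1+t)^{\gen(\sigma)}.
\]
Also put $\wt(\sigma)=|a|-2|b|+|c|$.

A \emph{pattern} is a sequence $P=(\sigma_1,\dots,\sigma_r)$ of slices of ranks $r,r-1,\dots,1$, in which the bottom row of each slice is the top row of the next. Let $GT^\circ_a$ be the set of patterns with top row $a$ whose slices are all admissible.

Let $\lambda$ be a dominant weight of $\mathrm{Spin}_{2r+1}(\mathbb C)$, with irreducible character $\chi_\lambda$. In the usual orthogonal coordinates, where $\rho=(r-\frac12,\dots,\frac12)$, the row $a=2(\lambda+\rho)$ consists of strictly decreasing positive integers, all of the same parity. Lemma \ref{lem:parity} will show that $\mx_1$ is even for every slice of every pattern in $GT^\circ_a$. Define
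\[
D(z;t_1,\dots,t_r)=\prod_{i=1}^r z_i^{-(r-i+\frac12)}(1+t_iz_i)\prod_{1\le i<k\le r}(1+t_iz_iz_k)(1+t_iz_i/z_k).
\]

\begin{theorem}\label{thm:main}
For every dominant weight $\lambda$, with $a=2(\lambda+\rho)$,
\begin{equation}\label{eq:main}
D(z;t_1,\dots,t_r)\,\chi_\lambda(z)=\sum_{(\sigma_1,\dots,\sigma_r)\in GT^\circ_a}\ \prod_{i=1}^r G_{t_i}(\sigma_i)\,z_i^{-\wt(\sigma_i)/2}.
\end{equation}
\end{theorem}

\begin{convention}
The case $t_1=\dots=t_r=t$ is \cite[Theorem 1]{FZ}. In the notation of that paper, $\sigma_i$ consists of the rows $a_{i-1,\bullet}$, $b_{i,\bullet}$, $a_{i,\bullet}$, the charge is $\mathfrak c$, and
\[
GT^\circ_a=GT^\circ(\upsilon(\lambda+\rho)),\qquad \wt(\sigma_i)=\wt_i(P),\qquad \prod_iG_t(\sigma_i)=G(P).
\]

Like \cite[\S4]{Gray}, we have made the condition $a_{i,r}>0$ part of strictness. It is implicit in \cite{FZ}. If $a_{i,r}=0$, then $b_{i+1,r}$ is both maximal and minimal, and such entries (``both boxed and circled'') have weight $0$ in \cite[\S\S4--7]{FZ}. The condition cannot be omitted: the array with rows $(3,1),(1,0),(0),(0)$ has no generic entry and has $\mx_1=1$, so its weight $G(P)$ would be undefined.
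\end{convention}

We state the one result that we quote. Put $x_i=z_i^{1/2}$ and
\[
[n]_i=x_i^{-n}-x_i^{n},\qquad A_a(z_1,\dots,z_r)=\det\big([a_k]_i\big)_{1\le i,k\le r},
\]
the empty determinant being $1$. The Weyl character formula in type B, with its denominator in product form \cite[\S\S24.1--24.2]{FH}, says that
\begin{equation}\label{eq:weyl}
D(z;-1,\dots,-1)\,\chi_\lambda(z)=A_{2(\lambda+\rho)}(z_1,\dots,z_r).
\end{equation}

From now on we fix a row $a_1>\dots>a_r>0$ whose entries lie in one parity class $L\in\{2\Z,\,1+2\Z\}$.

\section{The parity condition}\label{sec:parity}

For $1\le j\le r$, say that a slice $(a,b,c)$ has \emph{type $j$} if
\begin{enumerate}
\item[(i)] $b_1,\dots,b_{j-1}$ and $c_2,\dots,c_j$ lie in $L$;
\item[(ii)] $b_j\notin L$ in case $j<r$ (there is no condition on $b_j$ if $j=r$);
\item[(iii)] $b_k=c_k=a_k$ for all $k>j$.
\end{enumerate}
A slice has at most one type. If it has a type, then all entries of $c$ lie in $L$. The first assertion of the next lemma is essentially \cite[Lemma 10]{FZ}, which is stated there without proof.

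\begin{lemma}\label{lem:parity}
A slice with top row $a$ is admissible if and only if it has a type. In a slice of type $j$, the entries of odd charge are exactly the $2(r-j)$ maximal entries $b_k,c_k$ with $k>j$.
\end{lemma}

\begin{proof}
By \eqref{eq:charge} we have $p_1=0$, $q_r=p_r$ and, modulo $2$,
\[
p_{k+1}-p_k\equiv b_k-c_{k+1},\qquad q_{k+1}-q_k\equiv b_k-a_{k+1}\qquad(1\le k<r).
\]
In a slice of type $j$ these differences are odd only for $k=j$. Hence $p_k$ and $q_k$ are odd exactly when $k>j$. The corresponding entries are maximal by (iii), so the slice is admissible.

Conversely, take an admissible slice, and let $j$ be the largest index with $p_j$ even.

Suppose first that $j<r$. The entries $c_{j+1},\dots,c_r$ have odd charge, so they are not generic. Since $c_{j+1}\not\equiv b_j$, we get $c_{j+1}=b_{j+1}$. Strictness of $c$ then gives $c_k=b_k$ successively for all $k>j$. We now prove (iii) by descending induction. If $k>j$ and $c_m=a_m$ for all $m>k$, then $q_k\equiv p_k$ is odd by \eqref{eq:charge}, so $b_k$ is not generic. It is not minimal either, because $b_k=c_k>c_{k+1}=a_{k+1}$. Thus $b_k=a_k$. This proves (iii), and (ii) follows from $b_j\not\equiv c_{j+1}=a_{j+1}$. If $j=r$, then (ii) and (iii) are vacuous.

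It remains to prove (i). By (iii), $q_j\equiv p_j$ is even. If $k<j$ and $q_{k+1}$ is even, then $b_k\in L$, since otherwise $b_k$ would be generic of odd charge; so $q_k$ is even too. Descending from $j$, we get $b_1,\dots,b_{j-1}\in L$. Likewise, if $2\le k<j$ and $p_{k-1}$ is even, then $c_k\in L$, since otherwise $c_k$ would be generic of odd charge; so $p_k$ is even too. Hence $p_1,\dots,p_j$ are all even, and $c_k\equiv b_{k-1}$ lies in $L$ for $2\le k\le j$.
\end{proof}

For distinct integers $\alpha,\beta$, in either order, define
\[
w_\alpha^\beta(n)=\begin{cases}
1&\text{if } n=\alpha,\\
1+t&\text{if $n$ is strictly between $\alpha$ and $\beta$},\\
t&\text{if } n=\beta,\\
0&\text{otherwise.}
\end{cases}
\]
These weights are additive:
\begin{equation}\label{eq:add}
w_\alpha^\beta+w_\beta^\gamma=w_\alpha^\gamma\qquad\text{if $\beta$ is strictly between $\alpha$ and $\gamma$.}
\end{equation}
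By Lemma \ref{lem:parity}, a slice $\sigma$ of type $j$ has
\begin{equation}\label{eq:G}
G_t(\sigma)=(-t)^{r-j}\prod_{k=1}^{j}w_{a_{k+1}}^{a_k}(b_k)\prod_{k=2}^{j}w_{b_{k-1}}^{b_k}(c_k).
\end{equation}

\section{Four geometric sums}\label{sec:sums}

In this section and the next, abbreviate $x=x_1$ and $z=z_1=x^2$. Put
\[
d_i=(1-zz_i)(1-z/z_i)=1+z^2-z(z_i+z_i^{-1}),
\]
so that $d_1=0$. For $n\in\Z$ define column vectors with $r$ coordinates in $\mathbb Q(t,x_1,\dots,x_r)$ by
\begin{align*}
f(n)&=x^{-n}\big(0,\ [n]_2,\ \dots,\ [n]_r\big), & u(n)&=-tz^nf(n),\\
N(n)&=x^{n}\Big(\frac{[n]_1}{1-z^2},\ \frac{(1+t)[n]_2}{d_2},\ \dots,\ \frac{(1+t)[n]_r}{d_r}\Big), & H(n)&=(1+tz^2)N(n)+u(n).
\end{align*}
All four vanish at $n=0$. Since $(1+tz^2)(1+t)-td_i=(1+tzz_i)(1+tz/z_i)$, the coordinates of $H(n)$ are
\begin{equation}\label{eq:H}
H_1(n)=\frac{1+tz^2}{1-z^2}\,x^n[n]_1,\qquad H_i(n)=\frac{(1+tzz_i)(1+tz/z_i)}{d_i}\,x^n[n]_i\quad(i\ge2).
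\end{equation}
Finally, define
\[
F(n)=\begin{cases}
z^{1-n}\big(N(n+1)-N(n-1)\big)&\text{if } n\notin L,\\
F(n-1)-f(n)&\text{if } n\in L.
\end{cases}
\]
The first coordinate of $N(n)$ is $(1-z^n)/(1-z^2)$, so \emph{the first coordinate of $F(n)$ is $1$ for every $n$}. The vectors $F$, $H$ and $N$ serve as antiderivatives for the sums we need.

\begin{lemma}\label{lem:sums}
We have
\begin{align}
\sum_{n\in L}w_\alpha^\beta(n)\,f(n)&=F(\beta)-F(\alpha) &&(\alpha>\beta\text{ in }\Z),\label{eq:S1}\\
\sum_{n\in L}w_\alpha^\beta(n)\,z^nF(n)&=H(\beta)-H(\alpha) &&(\alpha<\beta\text{ in }L),\label{eq:S2}\\
\sum_{n\in\Z\setminus L}w_\alpha^\beta(n)\,z^nF(n)&=(1+t)z\big(N(\beta)-N(\alpha)\big) &&(\alpha<\beta\text{ in }L),\label{eq:S3}\\
\sum_{n\in\Z}w_0^\beta(n)\,z^nF(n)&=H(\beta)+(1+t)zN(\beta) &&(\beta\in L,\ \beta>0).\label{eq:S4}
\end{align}
\end{lemma}

\begin{proof}
Let $n\in L$. From $[n-2]_i+[n+2]_i=(z_i+z_i^{-1})[n]_i$ we see that the $i$th coordinate of
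\[
F(n-1)-F(n+1)=z^{-n}\big((1+z^2)N(n)-z^2N(n-2)-N(n+2)\big)
\]
is $z^{-n}d_iN_i(n)$. This equals $(1+t)f_i(n)$, including when $i=1$. Therefore
\begin{equation}\label{eq:step}
F(n)=F(n-1)-f(n)=F(n+1)+tf(n)\qquad(n\in L).
\end{equation}
By \eqref{eq:add} it suffices to prove \eqref{eq:S1} for $\beta=\alpha-1$. In that case it is \eqref{eq:step}, with $n$ whichever of $\alpha,\beta$ lies in $L$.

Similarly, it suffices to prove \eqref{eq:S2} and \eqref{eq:S3} for $\beta=\alpha+2$. Then $z^\alpha F(\alpha+1)=N(\beta)-N(\alpha)$ by definition, which gives \eqref{eq:S3}. By \eqref{eq:step},
\[
z^\alpha F(\alpha)+tz^\beta F(\beta)=(1+tz^2)z^\alpha F(\alpha+1)-u(\alpha)+u(\beta)=H(\beta)-H(\alpha),
\]
which gives \eqref{eq:S2}.

If $L=2\Z$, then \eqref{eq:S4} is the sum of \eqref{eq:S2} and \eqref{eq:S3} with $\alpha=0$. If $L=1+2\Z$, the same two identities with $\alpha=1$, together with \eqref{eq:add}, reduce \eqref{eq:S4} to the case $\beta=1$. Now $N(-1)=-z^{-1}N(1)$, so $F(0)=(1+z)N(1)$ and
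\[
F(0)+tzF(1)=(1+tz)(1+z)N(1)+u(1)=H(1)+(1+t)zN(1).\qedhere
\]
\end{proof}

\section{Telescoping}\label{sec:proof}

\begin{proposition}\label{prop:branch}
Summing over the admissible slices $\sigma=(a,b,c)$ with top row $a$, we have
\[
\sum_\sigma G_t(\sigma)\,z^{-\wt(\sigma)/2}A_c(z_2,\dots,z_r)
=\frac{1+tz}{1-z}\prod_{i=2}^r\frac{(1+tzz_i)(1+tz/z_i)}{(1-zz_i)(1-z/z_i)}\cdot A_a(z_1,\dots,z_r).
\]
\end{proposition}

\begin{proof}
The matrix with columns $F(b_1),f(c_2),\dots,f(c_r)$ has first row $(1,0,\dots,0)$, so its determinant is $x^{-|c|}A_c(z_2,\dots,z_r)$. By Lemma \ref{lem:parity}, the left side is therefore $x^{-|a|}(S_1+\dots+S_r)$, where
\[
S_j=\sum_{\sigma\text{ of type }j}G_t(\sigma)\,z^{|b|}\det\big(F(b_1),f(c_2),\dots,f(c_r)\big)
\]
and $G_t(\sigma)$ is the product \eqref{eq:G}. Put
\[
u_k=u(a_k),\qquad E_k=H(a_k)-H(a_{k+1}),\qquad \kappa=\frac{(1+t)z}{1+tz^2}.
\]
Note that $E_r=H(a_r)$ and $(1+t)zN(n)=\kappa\big(H(n)-u(n)\big)$.

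\emph{The sum over $c$.} Fix $j$ and the strictly decreasing row $b$. We may let the entries $c_k$ with $2\le k\le j$ range independently over $L\cap[b_k,b_{k-1}]$. Indeed, a repeated entry of $c$ gives two equal columns, and a zero entry gives a zero column. By multilinearity and \eqref{eq:S1}, summing the determinant against $\prod_{k=2}^jw_{b_{k-1}}^{b_k}(c_k)$ gives
\[
\det\big(F(b_1),\,F(b_2)-F(b_1),\dots,F(b_j)-F(b_{j-1}),\,f(a_{j+1}),\dots,f(a_r)\big).
\]
Column operations replace the first $j$ columns by $F(b_1),\dots,F(b_j)$. Distributing the factor $(-t)^{r-j}z^{|b|}$ over the columns, we get
\[
S_j=\sum_b\ \prod_{k=1}^jw_{a_{k+1}}^{a_k}(b_k)\cdot\det\big(z^{b_1}F(b_1),\dots,z^{b_j}F(b_j),\,u_{j+1},\dots,u_r\big).
\]

\emph{The sum over $b$.} We may now let the entries $b_k\in[a_{k+1},a_k]$ with $k\le j$ range independently, subject only to the parity conditions (i) and (ii). Indeed, (ii) forces $b_j>a_{j+1}$ when $j<r$. So a repetition in $b$ can occur only among $b_1,\dots,b_j$, where it gives two equal columns. By multilinearity and \eqref{eq:S2},
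\[
S_j=\det(E_1,\dots,E_{j-1},\,O_j,\,u_{j+1},\dots,u_r),
\]
where the $j$th column is given by \eqref{eq:S3} for $j<r$ and by \eqref{eq:S4} for $j=r$:
\[
O_j=\kappa(E_j-u_j+u_{j+1})\quad(j<r),\qquad O_r=E_r+\kappa(E_r-u_r).
\]

\emph{The sum over $j$.} For $0\le j\le r$ let $X_j=\det(E_1,\dots,E_j,u_{j+1},\dots,u_r)$. The term $u_{j+1}$ of $O_j$ repeats the next column and contributes nothing. Hence
\[
S_j=\kappa(X_j-X_{j-1})\quad(j<r),\qquad S_r=X_r+\kappa(X_r-X_{r-1}).
\]
Also $X_0=0$, since every $u_k$ has first coordinate $0$. Thus
\[
S_1+\dots+S_r=(1+\kappa)X_r=\frac{(1+z)(1+tz)}{1+tz^2}\,\det\big(H(a_1),\dots,H(a_r)\big).
\]
By \eqref{eq:H}, the last determinant equals
\[
x^{|a|}\,\frac{1+tz^2}{1-z^2}\prod_{i=2}^r\frac{(1+tzz_i)(1+tz/z_i)}{d_i}\cdot A_a(z_1,\dots,z_r),
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_a$ be the right side of \eqref{eq:main}, with $Z_a=1$ when $r=0$. We claim that
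\[
Z_a=A_a(z_1,\dots,z_r)\prod_{i=1}^r\frac{1+t_iz_i}{1-z_i}\prod_{1\le i<k\le r}\frac{(1+t_iz_iz_k)(1+t_iz_i/z_k)}{(1-z_iz_k)(1-z_i/z_k)}.
\]
This is trivial for $r=0$. For $r\ge1$, removing the first slice gives
\[
Z_a=\sum_{\sigma=(a,b,c)\text{ admissible}}G_{t_1}(\sigma)\,z_1^{-\wt(\sigma)/2}\,Z_c,
\]
where $Z_c$ is taken in the variables $z_2,\dots,z_r$ and $t_2,\dots,t_r$. By Lemma \ref{lem:parity}, each $c$ is again a strictly decreasing row of positive integers of one parity. So the induction hypothesis applies to $Z_c$, and Proposition \ref{prop:branch} with $t=t_1$ proves the claim.

The product in the claim is $D(\,\cdot\,;t_1,\dots,t_r)/D(\,\cdot\,;-1,\dots,-1)$. The theorem now follows from \eqref{eq:weyl}.
\end{proof}

\begin{remark}
The computation also shows how types B and C are related. Take $L=2\Z$ and keep only the slices whose entries are all even. Halving identifies them with all slices with top row $a/2$, weighted by $t^{\mx}(1+t)^{\gen}$, as in the symplectic formula of Hamel and King \cite{HK}. For these slices the last column is summed by \eqref{eq:S2} instead of \eqref{eq:S4}, and the total is $X_r$. So the slices with an odd entry together contribute exactly $\kappa X_r$. The factor $1+\kappa$ converts the type C factor $(1+tz^2)/(1-z^2)$ into the type B factor $(1+tz)/(1-z)$.
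\end{remark}

\end{document}
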